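\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of the sharp weighted estimates for commutators of
the Hilbert, Riesz and Beurling-Ahlfors transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Chung proved that the commutator of a $BMO$ function with the Hilbert
transform, a Riesz transform, the Beurling-Ahlfors operator or a Haar shift
has norm at most $C[w]_{A_p}^{2\max\{1,1/(p-1)\}}$ on $L^p(w)$. We give a
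self-contained proof that treats all $1<p<\infty$ at once. It rests on one
unweighted inequality, obtained by expanding a square and telescoping. The
linear $A_2$ bounds are not assumed, since they follow from the same
inequality. We use no sparse domination, weak type estimate, reverse H\"older
inequality or extrapolation.
\end{abstract}

\section{Introduction}
Let $w$ be a weight on $\R^n$, that is, a locally integrable function with
$w>0$ a.e. Write $\av{f}_Q$ for the mean of $f$ over a cube $Q$. For
$1<p<\infty$ put $p'=p/(p-1)$, $\sigma=w^{1-p'}$ and
\[
[w]_{A_p}:=\sup_Q\,\av{w}_Q\av{\sigma}_Q^{p-1},\qquad
\|b\|_{BMO}:=\sup_Q\,\av{|b-\av{b}_Q|}_Q .
\]
By the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, the Hilbert
transform $H$ is bounded on $L^p(w)$ exactly when $[w]_{A_p}$ is finite. The
study of the optimal dependence on $[w]_{A_p}$ began with Buckley \cite{Bu}.
Bounds on $L^2(w)$ that are linear in $[w]_{A_2}$ were found by Petermichl and
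Volberg \cite{PV} for the Beurling-Ahlfors operator $\mathcal B$, by Petermichl
\cite{P2,P3} for $H$ and the Riesz transforms $R_j$, by Beznosova \cite{Be} for
the dyadic paraproduct, and by Hyt\"onen \cite{Hy} for all Calder\'on-Zygmund
operators. Lacey \cite{La} and Lerner \cite{Le1} later gave short proofs by
sparse domination.

\subsection{Commutators: the results}
The commutator $[b,T]f:=b\,Tf-T(bf)$ of Coifman, Rochberg and Weiss \cite{CRW}
obeys a quadratic bound instead. The next two theorems are due to Chung
\cite{Ch}, and our purpose is to simplify their proof. In both, $[b,T]$ is
first defined on bounded functions with compact support and then extended by
density.

\begin{theorem}\label{main}
Let $T$ be $H$, $R_j$ or $\mathcal B$, and let $1<p<\infty$. For all
$w\in A_p$ and $b\in BMO$,
\begin{equation}\label{bound}
\|[b,T]\|_{L^p(w)\to L^p(w)}\le
C\,[w]_{A_p}^{2\max\{1,\frac1{p-1}\}}\|b\|_{BMO},
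\end{equation}
where $C=C(n,p)$. For each of these operators and each $p$, the exponent is
best possible.
\end{theorem}

\begin{theorem}\label{shifts}
Inequality \eqref{bound} holds with $C=C(\tau,n,p)$ for every Haar shift $T$ of
index $\tau$ (Definition \ref{defshift}). In this case the suprema defining
$[w]_{A_p}$ and $\|b\|_{BMO}$ may be restricted to dyadic cubes.
\end{theorem}

The proof in \cite{Ch} combines the linear bounds for shifts and paraproducts
with a further linear estimate and sharp extrapolation. Two simpler routes have
been found since, and both reach general Calder\'on-Zygmund operators, which we
do not treat. Chung, Pereyra and P\'erez \cite{CPP} start from the linear bound
for $T$, and add a Cauchy integral, a sharp reverse H\"older inequality and
extrapolation. Lerner, Ombrosi and Rivera-R\'{\i}os \cite{LOR} dominate $[b,T]$
by sparse operators that depend on $b$, through a recursive selection of cubes
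based on the weak type $(1,1)$ of a maximal truncation of $T$. They then prove
weighted bounds for those sparse operators.

None of these tools is needed below. Apart from elementary Fourier analysis, we
quote only Doob's maximal inequality and the fact that the $BMO$ norm controls
mean square oscillations. In particular we quote no theorem about $A_p$
weights, and we construct no stopping cubes.

\subsection{The dyadic model}
Given $f,g\ge0$, we follow the geometric mean
$\phi_Q=(\av f_Q\av g_Q)^{1/2}$ down a grid of cubes. It is a supermartingale.
Its drift detects changes in the ratio of the two averages and its jumps detect
changes in their product, so together they control the martingale differences
of $f$ and of $g$. If $\phi_Q\le\av h_Q$ for some $h\in L^2$, the drift and the
jumps are both paid for by the growth of
\[
(2\av h_Q-\phi_Q)^2+4\av h_Q^2 .
\]
The weight serves only to produce $h$. This gives the linear bounds for shifts
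and paraproducts together, for every $p$, and an algebraic identity then gives
the quadratic bound.

The new step is the resulting inequality, Lemma \ref{key}, with its use in
place of the weighted theory. Its closest predecessors are the Carleson
estimates for a pair of \emph{weights} whose averages have bounded product, due
to Nazarov, Treil and Volberg \cite[Lemma 3.3]{NTV} and Beznosova \cite{Be};
see also \cite[Section 8]{Ch}. They are proved with Bellman functions of that
product and correspond to constant $h$. Letting $h$ vary allows us to apply the
estimate to $f$ and $g$ themselves. Unlike the explicit Bellman function for
the $A_2$ bound in \cite{BBO}, ours does not involve the weight.

The other steps adapt known ideas. The two weighted maximal functions in Lemma
\ref{maj} are those used for sparse operators by Cruz-Uribe, Martell and
P\'erez \cite{CMP}, and for all $p$ by Moen \cite{Mo}. Lerner \cite{Le2} also
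majorizes a geometric mean of averages by the averages of an $L^2$ function,
within a sparse argument. Expanding a commutator into paraproducts follows
\cite{P1,Ch,T1}, and grouping the generations of a shift follows \cite{T2}.
That $H$, $R_j$ and $\mathcal B$ are averages of dyadic operators is due to
Petermichl \cite{P1}, Petermichl, Treil and Volberg \cite{PTV}, and
Dragi\v cevi\'c and Volberg \cite{DV}. We include a proof for completeness.

Section 2 fixes notation and Section 3 states three lemmas. From them we derive
the linear bounds in Section 4 and the quadratic bound in Section 5. Section 6
contains the Bellman function computation. We pass to Haar shifts and singular
integrals in Section 7, and check sharpness in Section 8.

\section{Preliminaries and notation}
We use the bilinear pairing $\av{f,g}=\int fg$. For this pairing
$L^{p'}(\sigma)$ is the dual of $L^p(w)$, and we write $S^t$ for the transpose
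of an operator $S$. Cubes may have any orientation. Compared with cubes
parallel to the axes, this changes $[w]_{A_p}$ and $\|b\|_{BMO}$ only by
factors depending on $n$ and $p$.

Let $N\ge2$ be an integer and $Q_0=[0,1)^n$. An \emph{$N$-adic grid} is the
image under a similarity of
\[
\D^0=\{N^{-k}(l+Q_0):\ k\in\mathbb Z,\ l\in\mathbb Z^n\}.
\]
We call $k$ the generation of a cube, so each cube has $N^n$ children in the
next generation. Until Section 7 we fix a grid $\D$, and $Q,R$ range over $\D$.
Let $[w]$ be the $A_p$ characteristic computed over $\D$, and put
\[
W:=pp'\,[w]^{\max\{1,\frac1{p-1}\}}\ge1,\qquad
\|b\|_*^2:=\sup_{Q}\,\av{|b-\av b_Q|^2}_Q .
\]
The $A_{p'}$ characteristic of $\sigma$ is $[w]^{1/(p-1)}$. Hence $W$ is
unchanged when $(p,w)$ and $(p',\sigma)$ are exchanged. Here are the two
classical facts that we quote.
\begin{itemize}
\item (Doob) For every weight $v$ and $1<q<\infty$, the operator
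$M_vF(x)=\sup_{Q\ni x}\av{|F|v}_Q/\av v_Q$ has norm at most $q'$ on $L^q(v)$.
\item (John-Nirenberg \cite{JN}) $\|b\|_*\le C_n\|b\|_{BMO}$. If $\D$ consists
of dyadic cubes, the dyadic $BMO$ norm may be used on the right.
\end{itemize}

A \emph{Haar function on $Q$} is a function that is supported on $Q$, is
constant on each child of $Q$ and has mean zero. An example is the martingale
difference $\Delta_Qf$, which equals $\av f_R-\av f_Q$ on each child $R$. We
measure its size by
\[
\omega_Q(f):=\av{|\Delta_Qf|}_Q,\qquad\text{and, for $f\ge0$, by}\qquad
r_Q(f):=\frac{\omega_Q(f)}{\av f_Q}\quad(0/0:=0).
\]

\begin{definition}
A \emph{block transform} on $\D$ is a finite sum $S=\sum_QS_Q$, where $S_Q$ is
an integral operator whose kernel is bounded by $1/|Q|$ and is a Haar function
on $Q$ in each variable.
\end{definition}

The transpose of a block transform is again one. Since $S_Qf=S_Q\Delta_Qf$ is a
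Haar function on $Q$,
\begin{equation}\label{block}
|S_Qf|\le\omega_Q(f)\chi_Q,\qquad
|\av{S_Qf,g}|\le|Q|\,\omega_Q(f)\,\omega_Q(g).
\end{equation}

\section{Three lemmas}
The first lemma is the only place where the $A_p$ condition enters.

\begin{lemma}\label{maj}
For nonnegative $f\in L^p(w)$ and $g\in L^{p'}(\sigma)$ there is $h\ge0$ such
that
\begin{equation}\label{hyp}
\phi_Q:=\big(\av f_Q\av g_Q\big)^{1/2}\le\av h_Q\quad\text{for all }Q,
\end{equation}
and $\|h\|_{L^2}^2\le W\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}$.
\end{lemma}

\begin{proof}
By symmetry we may assume $p\ge2$. Put $F=M_\sigma(f/\sigma)$, $G=M_w(g/w)$ and
$h=([w]\,\sigma^{2-p}FG)^{1/2}$. The $A_p$ condition and the convexity of
$t\mapsto t^{1-p/2}$ give
\[
\big(\av\sigma_Q\av w_Q\big)^{1/2}\le[w]^{1/2}\av\sigma_Q^{1-p/2}
\le[w]^{1/2}\av{\sigma^{1-p/2}}_Q .
\]
Therefore
$\phi_Q\le(\av\sigma_Q\av w_Q)^{1/2}\inf_Q(FG)^{1/2}\le\av h_Q$. Since
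$\sigma^{2-p}=\sigma^{1/p}w^{1/p'}$, the inequalities of H\"older and Doob give
\[
\|h\|_{L^2}^2\le[w]\,\|F\|_{L^p(\sigma)}\|G\|_{L^{p'}(w)}
\le pp'[w]\,\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.\qedhere
\]
\end{proof}

The other two lemmas contain no weights and are proved in Section 6. The last
is a form of the classical Carleson embedding theorem.

\begin{lemma}\label{key}
If $f,g\ge0$ are locally integrable and $0\le h\in L^2$ satisfies \eqref{hyp},
then
\[
\sum_Q|Q|\,\phi_Q^2\,r_Q(f)^2\le24\,\|h\|_{L^2}^2 .
\]
\end{lemma}

\begin{lemma}\label{carl}
If $0\le h\in L^2$, then
$\sum_Q|Q|\,\av h_Q^2\av{|\Delta_Qb|^2}_Q\le4\|b\|_*^2\|h\|_{L^2}^2$.
\end{lemma}

\section{Linear bounds for $S$ and $\pi_b$}
Consider the paraproduct $\pi_bf=\sum_Q\av f_Q\Delta_Qb$ and the symmetric
expression
\[
\Lambda_b(f,g):=\sum_Q|Q|\,\|\Delta_Qb\|_\infty
\Big(\omega_Q(f)\av{|g|}_Q+\av{|f|}_Q\,\omega_Q(g)\Big).
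\]
Since $\av{\Delta_Qb,g}=\av{\Delta_Qb,\Delta_Qg}$, we have
$|\av{\pi_bf,g}|\le\Lambda_b(f,g)$.

\begin{proposition}\label{lin}
There is an absolute constant $C$ such that, for $f\in L^p(w)$ and
$g\in L^{p'}(\sigma)$,
\begin{align}
\sum_Q|Q|\,\omega_Q(f)\,\omega_Q(g)&\le
CW\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)},\label{A}\\
\Lambda_b(f,g)&\le
CN^{n/2}W\|b\|_*\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.\label{B}
\end{align}
In particular, every block transform has norm at most $CW$ on $L^p(w)$ and on
$L^{p'}(\sigma)$.
\end{proposition}

\begin{proof}
Both left sides are sublinear in $f$ and in $g$, so we may assume $f,g\ge0$.
Take $h$ from Lemma \ref{maj} and put $e_Q=\phi_Q\,(r_Q(f)+r_Q(g))$. Lemma
\ref{key}, applied to $(f,g)$ and to $(g,f)$, gives
$\sum_Q|Q|e_Q^2\le96\|h\|_{L^2}^2$. Now
\[
\omega_Q(f)\,\omega_Q(g)\le e_Q^2,\qquad
\omega_Q(f)\av g_Q+\av f_Q\,\omega_Q(g)=\phi_Qe_Q\le\av h_Q\,e_Q .
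\]
The first inequality gives \eqref{A}. The second gives \eqref{B} by
Cauchy-Schwarz and Lemma \ref{carl}, because
$\|\Delta_Qb\|_\infty^2\le N^n\av{|\Delta_Qb|^2}_Q$. The last assertion follows
from \eqref{block} and \eqref{A}.
\end{proof}

\section{Quadratic bound for $[b,S]$}
\begin{proposition}\label{quad}
If $S$ is a block transform and $f,g$ are bounded with compact support, then
\[
|\av{[b,S]f,g}|\le CN^{n/2}W^2\|b\|_*\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.
\]
\end{proposition}

\begin{proof}
Let $u$ be a Haar function on $Q$. Then $\av u_R=0$ unless $R\subsetneq Q$, and
in that case $u$ is constant on $R$. Hence, with convergence in $L^2$,
\[
\pi_bu=u\sum_{R\subsetneq Q}\Delta_Rb=\big(b-\av b_Q-\Delta_Qb\big)\,u .
\]
Use this with $u=S_Qf$ and $u=S_Q^tg$ in the identity
$\av{[b,S]f,g}=\sum_Q\big(\av{bS_Qf,g}-\av{f,bS_Q^tg}\big)$. The terms
containing $\av b_Q$ cancel, and we obtain
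\[
\av{[b,S]f,g}=\av{\pi_bSf,g}-\av{f,\pi_bS^tg}
+\sum_Q\int(\Delta_Qb)\,\big(g\,S_Qf-f\,S_Q^tg\big).
\]
By \eqref{block}, the last sum is at most $\Lambda_b(f,g)$ in modulus. Thus
\[
|\av{[b,S]f,g}|\le\Lambda_b(Sf,g)+\Lambda_b(f,S^tg)+\Lambda_b(f,g),
\]
and Proposition \ref{lin} bounds all three terms.
\end{proof}

\section{Proofs of Lemmas \ref{key} and \ref{carl}}
Put $z_Q=\av h_Q$. For a given $Q$, let $\E$ denote the mean over the children
$R$ of $Q$. We use the following principle:
\begin{equation}\label{tel}
\text{if }\ 0\le B_Q\le Az_Q^2\ \text{ and }\ 0\le a_Q\le\E B_R-B_Q\
\text{ for all $Q$, then }\ \sum_Q|Q|a_Q\le A\|h\|_{L^2}^2 .
\end{equation}
Indeed, the sum $s_k$ of $|Q|B_Q$ over generation $k$ lies in
$[0,A\|h\|_{L^2}^2]$, and the sum of $|Q|a_Q$ over that generation is at most
$s_{k+1}-s_k$.

\begin{proof}[Proof of Lemma \ref{key}]
Put $\psi_Q=2z_Q-\phi_Q$ and $B_Q=\psi_Q^2+4z_Q^2$. By \eqref{hyp} we have
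$\phi_Q\le\psi_Q\le2z_Q$, so $B_Q\le8z_Q^2$. By \eqref{tel} it suffices to
prove that
\begin{equation}\label{local}
\phi_Q^2\,r_Q(f)^2\le3\,(\E B_R-B_Q).
\end{equation}
If $\phi_Q=0$, then $\phi_R=0$ for each child $R$, and \eqref{local} reduces to
$z_Q^2\le\E z_R^2$. Suppose $\phi_Q>0$. Neither side of \eqref{local} changes
when $(f,g)$ is replaced by $(\lambda f,g/\lambda)$ with $\lambda>0$, so we may
assume $\av f_Q=\av g_Q=\phi_Q$. The left side is then $\omega_Q(f)^2$.

Write $x_R=\av f_R^{1/2}$ and $y_R=\av g_R^{1/2}$. Then
$\E x_R^2=\E y_R^2=\phi_Q$ and $x_Ry_R=\phi_R$, so
\[
2\,\E(\psi_R-\psi_Q)=2\phi_Q-2\,\E x_Ry_R=\E(x_R-y_R)^2 .
\]
Expanding the squares in $B_R$ about their values at $Q$ therefore gives
\begin{equation}\label{three}
\E B_R-B_Q=\psi_Q\,\E(x_R-y_R)^2+4\,\E(z_R-z_Q)^2+\E(\psi_R-\psi_Q)^2 .
\end{equation}
On the other hand,
\[
\av f_R-\av f_Q=x_R(x_R-y_R)+2(z_R-z_Q)-(\psi_R-\psi_Q).
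\]
By Cauchy-Schwarz and $\E x_R^2=\phi_Q\le\psi_Q$, the mean modulus of each of
these three terms is at most the square root of the corresponding term in
\eqref{three}. Hence $\omega_Q(f)^2\le3(\E B_R-B_Q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{carl}]
This is the argument of Nazarov and Treil \cite{NT}. Normalize $\|b\|_*=1$ and
put $V_Q=1+\av{|b-\av b_Q|^2}_Q\in[1,2]$ and $d_Q=\av{|\Delta_Qb|^2}_Q$.
Orthogonality gives $\E V_R=V_Q-d_Q$, so by Cauchy-Schwarz
\[
\E\,\frac{z_R^2}{V_R}\ge\frac{z_Q^2}{V_Q-d_Q}
\ge\frac{z_Q^2}{V_Q}+\frac{z_Q^2d_Q}{4}.
\]
Now apply \eqref{tel} with $B_Q=z_Q^2/V_Q$ and $A=1$.
\end{proof}

\section{Applications to Haar shifts and singular integrals}
In this section $f$ and $g$ are bounded with compact support, so that
$bf,bg\in L^2$. By duality it is enough to estimate
\begin{equation}\label{form}
\av{[b,T]f,g}=\av{Tf,bg}-\av{T(bf),g}.
\end{equation}
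This quantity is linear in $T$, and it is continuous under weak convergence of
operators on $L^2$.

\subsection{Haar shifts}
The following operators form the first class of Haar shifts in \cite{Ch}.

\begin{definition}\label{defshift}
For each dyadic cube $Q$ let $H_Q$ be a dyadic Haar function on $Q$ with
$\|H_Q\|_\infty\le|Q|^{-1/2}$. A \emph{Haar shift of index $\tau$} is an
operator
\[
Tf=\sum_Q\sum_{Q',Q''}a^Q_{Q',Q''}\av{f,H_{Q'}}H_{Q''},\qquad
|a^Q_{Q',Q''}|\le\frac{(|Q'||Q''|)^{1/2}}{|Q|},
\]
where $Q',Q''$ run over the dyadic subcubes of $Q$ of volume at least
$2^{-\tau n}|Q|$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{shifts}]
Sort the dyadic cubes by their generation modulo $\tau+1$. This produces
$\tau+1$ grids, each $N$-adic with $N=2^{\tau+1}$. In the grid containing $Q$,
the kernel of the inner sum is a Haar function on $Q$ in each variable. It is
bounded by $(\tau+1)^2/|Q|$, since a point of $Q$ lies in $\tau+1$ of the cubes
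$Q'$. Every finite partial sum of $T$ is thus $(\tau+1)^2$ times a sum of
$\tau+1$ block transforms. The partial sums converge weakly on $L^2$, by
\eqref{block} and \eqref{A} with $w=1$ and $p=2$. Proposition \ref{quad}
finishes the proof.
\end{proof}

\subsection{The Hilbert, Riesz and Beurling-Ahlfors transforms}
The upper bound in Theorem \ref{main} follows at once from Proposition
\ref{quad} and the next lemma, which is a version of the averaging results of
\cite{P1,PTV,DV}.

\begin{lemma}\label{aver}
Let $T$ be $H$, $R_j$ or $\mathcal B$. There are $N$ and $C$, depending only on
$T$, such that
\[
|\av{[b,T]f,g}|\le C\sup_S|\av{[b,S]f,g}|,
\]
where $S$ runs over the block transforms on all $N$-adic grids.
\end{lemma}

\begin{proof}
Up to a constant factor, $T$ is the Fourier multiplier $m$ below. To it we
attach a function $Y$ and a group $\mathcal G$, identifying $\R^2$ with
$\mathbb C$ in the second line:
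\[
\begin{array}{llll}
H,\ R_j:&m(\xi)=\xi_j/|\xi|,&Y(\xi)=\xi_1/|\xi|,&\mathcal G=O(n);\\[2pt]
\mathcal B:&m(\xi)=\bar\xi^{\,2}/|\xi|^2,&Y(\xi)=\xi^2/|\xi|^2,
&\mathcal G=SO(2).
\end{array}
\]
Let $d\rho$ and $d\eta$ be the invariant probability measures on $\mathcal G$
and on the unit sphere, and let $e_1=(1,0,\dots,0)$. For continuous $\kappa$
and $\xi\ne0$,
\begin{equation}\label{rot}
\int_{\mathcal G}m(\rho e_1)\,\kappa(\rho^{-1}\xi)\,d\rho
=m(\xi)\int_{|\eta|=1}Y(\eta)\,\kappa(|\xi|\eta)\,d\eta .
\end{equation}
For $\mathcal B$ this is the substitution $\eta=\rho^{-1}\xi/|\xi|$. For $H$
and $R_j$, the vector $\int_{\mathcal G}\kappa(\rho^{-1}\xi)\,\rho e_1\,d\rho$
is fixed by every orthogonal map that fixes $\xi$, so it is a multiple of
$\xi/|\xi|$. Taking the scalar product with $\xi/|\xi|$ identifies the multiple
and gives \eqref{rot}.

For $\alpha,\beta\in L^2(Q_0)$ of mean zero, put
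\[
\kappa(\xi)=\hat\alpha(-\xi)\hat\beta(\xi),\qquad
c(\alpha,\beta)=\int_{\R^n}Y(\xi)\,\kappa(\xi)\,\frac{d\xi}{|\xi|^n}.
\]
The integral converges absolutely and is at most $C\|\alpha\|_2\|\beta\|_2$ in
modulus. To see this, use $|\kappa(\xi)|\le C|\xi|^2\|\alpha\|_2\|\beta\|_2$
for $|\xi|\le1$ and Plancherel's theorem for $|\xi|>1$. Take a real smooth
$\varphi\not\equiv0$ supported inside $Q_0$ and let
$\alpha=\partial_1^2\varphi$. Let $\beta=\partial_1\varphi$ for $H$ and $R_j$,
and $\beta=(\partial_1-i\partial_2)^2\varphi$ for $\mathcal B$. Then $Y\kappa$
is a nonzero multiple of $\xi_1^4|\xi|^{-1}|\hat\varphi|^2$ or of
$\xi_1^2|\xi|^2|\hat\varphi|^2$, so $c(\alpha,\beta)\ne0$. By continuity this
persists when $\alpha,\beta$ are replaced by their averages on the $N^n$
children of $Q_0$, provided $N$ is large. We may therefore fix $N$ and Haar
functions $\alpha,\beta$ on $Q_0$, bounded by $1$, with $c(\alpha,\beta)\ne0$.

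Let $L\in\mathbb N$, $\rho\in\mathcal G$, $1\le r<N$ and $y\in rN^LQ_0$. Each
cube of the grid $\rho(y+r\D^0)$ has the form $Q=\rho(v+tQ_0)$. Put
$\alpha_Q(x)=\alpha((\rho^{-1}x-v)/t)$, define $\beta_Q$ likewise, and let
\[
Su=\sum_Q|Q|^{-1}\av{u,\alpha_Q}\,\beta_Q ,
\]
where the sum is over the cubes with side $t=rN^k$, $-L\le k<L$. Only finitely
many of them meet the support of $f$, so in \eqref{form} this operator acts as
a block transform. Averaging in $y$ turns the terms of side $t$ into
convolution with $t^{-n}\int\beta(s+\rho^{-1}x/t)\alpha(s)\,ds$, whose
multiplier is $\kappa(t\rho^{-1}\xi)$. Now integrate against
$m(\rho e_1)\,d\rho\,dr/r$, a measure of total variation at most $\log N$. By
\eqref{rot}, the resulting operator has the multiplier
\[
m(\xi)\int_{N^{-L}}^{N^L}\int_{|\eta|=1}
Y(\eta)\,\kappa(t|\xi|\eta)\,d\eta\,\frac{dt}t .
\]
As $L\to\infty$, this converges boundedly on $\R^n\setminus\{0\}$ to
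$c_n\,c(\alpha,\beta)\,m(\xi)$, where $c_n>0$. The averaged operators thus
converge strongly on $L^2$ to a nonzero multiple of $T$, and the lemma follows
from \eqref{form}.
\end{proof}

\section{Sharp bounds}
It remains to show that the exponent in Theorem \ref{main} cannot be lowered.
We use the example of P\'erez (see \cite{Ch,CPP}), in a form that covers the
three operators together. The kernel $K$ of $T$ is homogeneous of degree $-n$,
continuous away from the origin and not identically zero. Hence there are a
unimodular number $\theta$, constants $c>0$ and $A\ge2$, and a nonempty open
cone $\Gamma$ such that
\[
\operatorname{Re}\big(\theta K(x-y)\big)\ge c|x|^{-n}\qquad\text{for }|y|<1
\text{ and }x\in\Omega:=\{x\in\Gamma:|x|>A\}.
\]
For $0<\delta<1$ take
\[
b(x)=\log|x|,\qquad w(x)=|x|^{(n-\delta)(p-1)},\qquad
f(x)=|x|^{\delta-n}\chi_{\{\varepsilon<|x|<1\}}(x).
\]
Then $b\in BMO$, $[w]_{A_p}\sim\delta^{1-p}$ and
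$\|f\|_{L^p(w)}^p\le C/\delta$. Here and below the constants do not depend on
$\delta$. Since $\int_0^1t^{\delta-1}\log(1/t)\,dt=\delta^{-2}$, for small
enough $\varepsilon>0$ and $x\in\Omega$ we have
\[
|[b,T]f(x)|=\bigg|\int K(x-y)\log\frac{|x|}{|y|}\,f(y)\,dy\bigg|
\ge c\,\delta^{-2}|x|^{-n}.
\]
Moreover
$\int_\Omega|x|^{-np}w\,dx=c\int_A^\infty t^{-1-\delta(p-1)}dt\ge c'/\delta$.
Therefore
\[
\|[b,T]\|_{L^p(w)\to L^p(w)}\ge c\,\delta^{-2}\sim[w]_{A_p}^{2/(p-1)},
\]
and letting $\delta\to0$ proves sharpness for $p\le2$. Finally, $T^t=\pm T$, so
$[b,T]$ has the same norm on $L^{p'}(\sigma)$ as on $L^p(w)$. Since
$[\sigma]_{A_{p'}}^2=[w]_{A_p}^{2/(p-1)}$, the exponent $2$ is sharp for every
$p'\ge2$. This completes the proof of Theorem \ref{main}.

\end{document}
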